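\documentclass{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\conv}{^{\smallsmile}}
\newcommand{\comp}{\mathbin{;}}
\DeclareMathOperator{\Rel}{Re}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Canonical extension, canonicity and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{keyword}
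canonical extension, canonicity, Fine's theorem, MacNeille completion,
Boolean-valued model, Axiom of Choice
\end{keyword}

\begin{abstract}
  The canonical extension of a lattice can be built without the Axiom of
  Choice, but the most general theorems about the equations it preserves
  have been proved with ultrapowers. We ask whether canonicity needs choice,
  and give two answers. On the one hand, Fine's canonicity theorem, in its
  general form for lattices with order-preserving and order-reversing
  operations, is a theorem of ZF. So is the theorem that closure under
  MacNeille completion implies canonicity. Both follow from canonicity for
  operators, applied to the Lindenbaum algebra of a first-order theory. On
  the other hand, there is a single formula of basic modal logic whose
  canonicity is equivalent over ZF to the full Axiom of Choice.
\end{abstract}

\maketitle

\section{Introduction}

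Two theorems account for most of what is known about canonicity. The first
is algebraic: equations between terms built from operators survive canonical
extension. It was proved for Boolean algebras by J\'onsson and Tarski
\cite{JT1951}, for distributive lattices by Gehrke and J\'onsson
\cite{GJ1994}, and for all bounded lattices by Gehrke and Harding
\cite{GH2001}. Gehrke and Vosmaer \cite{GV2011} then showed it to be an
instance of the theory of dcpo presentations \cite{JMV2008}. The second
theorem is model-theoretic and has a much wider scope. It is Fine's theorem
\cite{Fine1975} that the modal logic of an elementary class of frames is
canonical. Goldblatt carried it over to Boolean algebras with operators
\cite{Goldblatt1989} and to lattice-based algebras
\cite{Goldblatt2018,Goldblatt2020}. Its proofs rest on ultraproducts and
saturated models, and hence on the Axiom of Choice.

Gehrke and Vosmaer name two merits of canonical extensions: they accommodate
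additional operations, including order-reversing ones, and their theory can
be developed without choice. It is natural to ask how much canonicity is
available when one insists on both. We show that all of Fine's theorem is.
In ZF, every variety of lattice expansions that has a first-order semantics
is canonical (Theorem~\ref{thm:fine}), and so is every variety of monotone
lattice expansions closed under MacNeille completion
(Corollary~\ref{cor:macneille}). The only canonicity result that goes into
the proof is the one for operators. Thus the domain-theoretic theorem of
\cite{GV2011} yields the model-theoretic one, negations and implications
included.

This might suggest that choice can be removed from every canonicity proof,
or at least reduced to the Prime Filter Theorem. Our second result refutes
both suggestions. We construct one formula of basic modal logic which is
canonical if and only if the Axiom of Choice holds
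(Theorem~\ref{thm:choice}). To our knowledge, no equation was previously
known whose canonicity requires any choice at all.

The next two subsections explain the background to these results and their
relation to earlier work. Section~\ref{section:preliminaries} contains what
we need about canonical extensions, operators and relation algebras. Fine's
theorem is proved in Section~\ref{section:fine} and the modal formula is
constructed in Section~\ref{section:choice}.
Section~\ref{section:discussion} discusses what remains open.

\subsection{Canonical extension and choice}

J\'onsson and Tarski obtained the canonical extension of a Boolean algebra
as the powerset of its set of ultrafilters. It can also be obtained directly
from the filters and ideals of the algebra \cite{GM1997,GH2001}. The two
constructions agree under the Prime Filter Theorem, but the second needs
nothing beyond ZF. It always gives a complete Boolean algebra, possibly
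without atoms. It underlies choice-free Stone duality \cite{BH2020} and
possibility semantics \cite{Holliday2025}, where canonicity gives
completeness theorems just as it does in Kripke semantics.

The study of canonicity in this setting, known as constructive canonicity,
began with Ghilardi and Meloni \cite{GM1997} and was continued by Suzuki
\cite{Suzuki2011}. Their results for Sahlqvist inequalities are subsumed by
the theorem of Conradie and Palmigiano \cite{CP2020} that inductive
inequalities are constructively canonical. All of this work treats one axiom
at a time, according to its syntactic shape, and there are important
varieties which no such method can reach. The representable relation
algebras and the algebras of the McKinsey--Lemmon logic fall under Fine's
theorem, yet every axiomatisation of either contains infinitely many
non-canonical axioms \cite{HV2005,GH2007}.

Nor can choice be eliminated by a general appeal to absoluteness. Canonicity
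speaks about all algebras and all elements of their extensions, and when we
pass to another model of set theory an algebra may gain or lose filters.
Theorem~\ref{thm:choice} shows that this obstacle is real.

\subsection{Canonical extension and first-order logic}

Fine's argument exhibits a canonical frame as an image of saturated models.
Gehrke, Harding and Venema \cite{GHV2006} found its algebraic form: the
canonical extension of $\A$ embeds in the MacNeille completion of any
sufficiently saturated elementary extension of $\A$. Their embedding is the
model for our proof, but we have to do without the saturated extension.

In its place we use another canonical extension. Quantifiers and
substitutions are operators on the Lindenbaum algebra of a first-order
theory, and the laws which govern them are preserved by canonical extension.
The extension can therefore serve as the algebra of truth values of a model
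of the theory. This observation is not new. It amounts to the canonicity of
cylindric algebras, and Coumans \cite{Coumans2012} developed it for
hyperdoctrines in connection with Makkai's topos of types
\cite{Makkai1981}; see also the saturated models of Butz \cite{Butz2004} and
the derived algebras of Andr\'eka, Givant and N\'emeti \cite{AGN1995}. What
we add is that the elements of the canonical extension of a free algebra can
be interpreted as MacNeille cuts in this model, and that compactness then
does all the work of saturation. No point of the model is ever chosen.

The same model gives one half of our second result. It can interpret a
predicate which holds exactly of the members of a given set, like the
predicate `standard' of nonstandard analysis. We write down an axiom saying
that certain predicates have choice functions, and arrange matters so that
each such predicate in a saturated model is either definable or small. In
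the first case the axiom is inherited from the original algebra, and in the
second it follows from the Axiom of Choice.

\section{Preliminaries}\label{section:preliminaries}

We work in ZF unless we say otherwise. Lattices are bounded; filters and
ideals are non-empty and may be improper. A \emph{variety} is a class
defined by equations, and the variety \emph{generated} by a class is defined
by the equations true in that class. We use freely the completeness theorem
for countable first-order languages, which holds in ZF. The results of this
section are known. We prove some of them so that the reader can see that no
choice is involved.

\subsection{Canonical extension and MacNeille completion}

\begin{definition}
  Let $\A$ be a bounded sublattice of a complete lattice $\mathbb{C}$. Meets
  of subsets of $A$ are called \emph{closed}, and joins of subsets of $A$
  are called \emph{open}. We say that $\mathbb{C}$ is a \emph{canonical
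  extension} of $\A$ when it satisfies:
  \begin{itemize}
  \item (density) each element is both a join of closed elements and a meet
    of open elements;
  \item (compactness) if $F$ is a filter and $I$ an ideal of $\A$ with
    $\bigwedge F\leq\bigvee I$, then $F$ meets $I$.
  \end{itemize}
\end{definition}

\begin{proposition}[\cite{GH2001}, Propositions 2.6 and 2.7]\label{prop:exists}
  A lattice $\A$ has exactly one canonical extension $\A^\sigma$, up to
  isomorphism over $\A$.
\end{proposition}

For closed $x$ and open $y$ we put $F_x=\{a\in A\mid x\leq a\}$ and
$I_y=\{a\in A\mid a\leq y\}$. By compactness, $x\mapsto F_x$ and
$y\mapsto I_y$ are bijections onto the filters and the ideals of $\A$, and
$x\leq y$ if and only if $F_x$ meets $I_y$. It follows that the join of
closed elements $x,x'$ is the closed element $\bigwedge(F_x\cap F_{x'})$,
since both lie below the same open elements. So the closed elements below a
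given element form a directed set.

Let $f\colon\A\to\B$ preserve order. For closed $x$ and arbitrary $u$ in
$\A^\sigma$ one defines
\[ f^\sigma(x)=\bigwedge f[F_x],\qquad
   f^\sigma(u)=\bigvee\{f^\sigma(x)\mid x\leq u,\ x\text{ closed}\}. \]
The map $f^\pi$ is defined dually. By compactness, for closed $x$ and open
$y$,
\begin{equation}\label{eq:sigma}
  f^\sigma(x)\leq y\iff f(a)\in I_y\text{ for some }a\in F_x.
\end{equation}
Canonical extension commutes with finite products and with passage to the
order dual $\A^\partial$. For $\varepsilon\in\{1,\partial\}^n$ we write
$\A^\varepsilon=\A^{\varepsilon_1}\times\dotsb\times\A^{\varepsilon_n}$,
where $\A^1=\A$, and we write $\leq^\varepsilon$ for its order. A tuple in
$(\A^\sigma)^\varepsilon$ is closed when its $i$th entry is closed for
$\varepsilon_i=1$ and open for $\varepsilon_i=\partial$.

\begin{definition}
  Let $\Omega$ be a countable set of operation symbols. Suppose that each
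  $n$-ary symbol has an order type $\varepsilon\in\{1,\partial\}^n$ and is
  labelled either \emph{lower} or \emph{upper}. A \emph{monotone lattice
  expansion} is a lattice $\A$ with an order-preserving map
  $f\colon\A^\varepsilon\to\A$ for each symbol $f$ of order type
  $\varepsilon$. In $\A^\sigma$ we interpret $f$ by $f^\sigma$ if it is
  lower and by $f^\pi$ if it is upper. In the MacNeille completion
  $\overline\A$ we interpret it in these two cases by
  \[ u\mapsto\bigvee\{f(a)\mid a\in A^n,\ a\leq^\varepsilon u\}
     \quad\text{and}\quad
     u\mapsto\bigwedge\{f(a)\mid a\in A^n,\ u\leq^\varepsilon a\}. \]
  A variety, or an axiom defining it, is \emph{canonical} if the variety is
  closed under $\A\mapsto\A^\sigma$.
\end{definition}

We include $\wedge,0,1$ in $\Omega$ as lower symbols and $\vee$ as an upper
symbol. By density, their interpretations in both completions are the
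lattice operations.

\subsection{Operators and homomorphisms}

A map $f\colon\A_1\times\dotsb\times\A_n\to\B$ is a \emph{normal operator}
if it preserves finite joins, including the empty one, in each coordinate.
We need the canonicity theorem for operators in a many-sorted form. The two
limit processes in its proof are the two stages of the presentation of
$\A^\sigma$ in \cite{GV2011}.

\begin{proposition}[cf.~\cite{GJ1994,GH2001,GV2011}]\label{prop:operators}
  \mbox{}
  \begin{enumerate}
  \item If $f$ is a normal operator, then $f^\sigma$ preserves all joins in
    each coordinate.
  \item An equation between terms built from variables, constants and normal
    operators among a family of lattices remains true when the lattices and
    operators are replaced by their $\sigma$-extensions.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) Fix an open $y$. For closed $x_2,\dotsc,x_n$, the set
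  \[ J=\{a\mid f(a,a_2,\dotsc,a_n)\in I_y\text{ for some }a_i\in F_{x_i}\} \]
  is an ideal, and by \eqref{eq:sigma} a closed $x_1$ satisfies
  $f^\sigma(x_1,\dotsc,x_n)\leq y$ if and only if $x_1\leq\bigvee J$. Hence
  $f^\sigma(u_1,\dotsc,u_n)\leq y$ if and only if $u_1\leq\bigvee J$ for all
  closed $x_2\leq u_2,\dotsc,x_n\leq u_n$. The elements $u_1$ with this
  property are closed under joins, and the claim follows by density.

  (2) Each $f^\sigma$ is Scott-continuous by (1). It sends closed tuples to
  closed elements, and it preserves co-directed meets of closed tuples
  because the filter of such a meet is the union of the filters. These
  properties pass to term functions. Every closed tuple $x$ is the
  co-directed meet of $F_x$, and every tuple is a directed join of closed
  ones. So two term functions which agree on the original lattices agree
  everywhere.
\end{proof}

\begin{proposition}\label{prop:boolean}
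  If $\B$ is a Boolean algebra, then so is $\B^\sigma$.
\end{proposition}
\begin{proof}
  In $\B$ the meet is a normal operator. So in $\B^\sigma$ binary meets
  distribute over all joins, and dually. By these two laws a closed $x$ has
  the complement $\neg x=\bigvee\{\neg a\mid a\in F_x\}$, and then any $u$
  has the complement $\bigwedge\{\neg x\mid x\leq u,\ x\text{ closed}\}$.
\end{proof}

\begin{proposition}[cf.~\cite{GH2001}]\label{prop:homs}
  Let $h\colon\A\to\B$ be a lattice homomorphism. Then $h^\sigma=h^\pi$, and
  this map preserves all joins and meets. Moreover:
  \begin{enumerate}
  \item if $h$ is a surjective homomorphism of monotone lattice expansions,
    then so is $h^\sigma$;
  \item if $h$ is an embedding of Boolean algebras with normal operators,
    then so is $h^\sigma$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For closed $x$ and open $y$ in $\B^\sigma$, \eqref{eq:sigma} and its dual
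  give
  \begin{equation}\label{eq:adjoint}
    h^\sigma(u)\leq y\iff u\leq\bigvee h^{-1}[I_y],\qquad
    x\leq h^\pi(u)\iff\bigwedge h^{-1}[F_x]\leq u.
  \end{equation}
  So $h^\sigma$ preserves joins and $h^\pi$ preserves meets. Compactness
  gives $h^\sigma\leq h^\pi$. If $h^\sigma(u)\leq y$, then
  $h^\pi(u)\leq h^\pi(\bigvee h^{-1}[I_y])\leq y$. Hence $h^\sigma=h^\pi$.

  (1) Now $h^\sigma(\bigwedge h^{-1}[F_x])=x$ for each closed $x$ in
  $\B^\sigma$, so $h^\sigma$ is onto. By \eqref{eq:adjoint} it maps the
  closed elements below $u$ onto those below $h^\sigma(u)$, and dually for
  open elements. If $f$ is a lower symbol and $x$ is a closed tuple in
  $(\A^\sigma)^\varepsilon$, then
  \[ h^\sigma(f^\sigma(x))=\bigwedge_{a\in F_x}h(f(a))
     =\bigwedge_{a\in F_x}f(h(a))=f^\sigma(h^\sigma(x)). \]
  Taking joins over $x\leq^\varepsilon u$, we see that $h^\sigma$ preserves
  $f^\sigma$. Upper symbols are dual.

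  (2) The map $h^\sigma$ preserves the operators by
  Proposition~\ref{prop:operators}. Let $h^\sigma(u)\leq h^\sigma(u')$, and
  take a closed $x\leq u$ and an open $y\geq u'$. Then
  $\bigwedge h[F_x]\leq\bigvee h[I_y]$, so $h(a)\leq h(b)$ for some
  $a\in F_x$ and $b\in I_y$, and $x\leq a\leq b\leq y$. Hence $u\leq u'$.
\end{proof}

\subsection{Relation algebras with projections}

Relation algebras form a finitely based variety of Boolean algebras with
normal operators $\comp$ and ${}\conv$ and a constant $1'$; see
\cite{HH2002}. We write $\Rel(U)$ for the algebra of all binary relations on
$U$. A term $\tau$ in this language has an evident first-order translation
$\tau(v,w)$, in which its letters become binary relation symbols. Elements
$p,q$ are called \emph{projections} if
\begin{equation}\label{eq:proj}
  p\conv\comp p\leq 1',\qquad q\conv\comp q\leq 1',\qquad p\conv\comp q=1.
\end{equation}
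The next two results are due to Tarski. The first is proved by an explicit
syntactic translation, and the second will be used only in the presence of
choice.

\begin{proposition}[\cite{TG1987}, Chapter 4]\label{prop:translation}
  For every first-order sentence $\chi$ whose non-logical symbols are binary
  relation symbols, there is a relation algebra term $\tau$ in these symbols
  and $p,q$ such that the first-order translation of \eqref{eq:proj} proves
  $\chi\leftrightarrow\forall v\forall w\,\tau(v,w)$.
\end{proposition}

\begin{proposition}[\cite{TG1987}, Theorem 8.4(iii)]\label{prop:qra}
  Assume the Axiom of Choice. Every simple relation algebra which has
  projections embeds in $\Rel(U)$ for some set $U$.
\end{proposition}

\section{A choice-free proof of Fine's theorem}\label{section:fine}

Let $T$ be a first-order theory. Its language may have several sorts, each
with countably many variables, and its symbols need not be well-orderable.
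Let $\B_T$ be the Boolean algebra of all formulas modulo provable
equivalence in $T$, and write $[\psi]$ for the class of $\psi$. For a
variable $v$ and a term $t$ of the same sort we have normal operators
\[ \exists_v[\psi]=[\exists v\,\psi],\qquad S^v_t[\psi]=[\psi(t/v)], \]
where bound variables are renamed as necessary. We use the same symbols for
their $\sigma$-extensions to the complete Boolean algebra $\B_T^\sigma$, and
we put $\forall_v=\neg\exists_v\neg$. By Proposition~\ref{prop:operators}
the extensions preserve all joins and satisfy
\begin{gather}
  u\leq\exists_vu,\qquad
  \exists_v(u\wedge\exists_vu')=\exists_vu\wedge\exists_vu',\qquad
  \exists_v\exists_wu=\exists_w\exists_vu,\label{eq:quant}\\
  S^v_t(u\wedge u')=S^v_tu\wedge S^v_tu',\qquad
  S^v_t\exists_vu=\exists_vu,\qquad
  S^v_t\exists_wu=\exists_wS^v_tu,\label{eq:subst}
\end{gather}
the last equation provided that $w$ differs from $v$ and does not occur in
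$t$.

Say that $u$ is \emph{independent of $v$} if $\exists_vu=u$. In that case
$\exists_v\neg u\wedge u=\exists_v(\neg u\wedge u)=0$, so $\neg u$ is
independent of $v$ as well. Thus these elements form a complete Boolean
subalgebra, which is the range of $\exists_v$. By \eqref{eq:subst}, $S^v_t$
is a complete Boolean endomorphism fixing this subalgebra pointwise. If $k$
is independent of $v$, then $k\leq\forall_vu$ if and only if $k\leq u$.
Finally, $\exists_v$ sends closed elements to closed elements. So an element
independent of $v_1,\dotsc,v_n$ is a join of closed elements that are
independent of $v_1,\dotsc,v_n$.

\begin{definition}\label{def:external}
  Let $\mathcal{G}$ be a set of sets of formulas $\psi(v)$ in one free
  variable. The \emph{external predicate} given by $\mathcal{G}$ assigns to
  each term $t$ of the sort of $v$ the element
  \[ P(t)=\bigvee_{\Gamma\in\mathcal{G}}\ \bigwedge_{\psi\in\Gamma}[\psi(t)] \]
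  of $\B_T^\sigma$. Suppose that the language is enlarged by unary relation
  symbols for some external predicates. We give each formula $\theta$ of the
  larger language a value $\val\theta\in\B_T^\sigma$. An old atomic formula
  $\theta$ has the value $[\theta]$, a new one has the value displayed
  above, the connectives are computed by the Boolean operations, and
  $\val{\exists v\,\theta}=\exists_v\val\theta$.
\end{definition}

\begin{lemma}\label{lem:sound}
  Let $\theta$ be a formula of the larger language.
  \begin{enumerate}
  \item If no new symbol occurs in $\theta$, then $\val\theta=[\theta]$.
  \item If $v$ is not free in $\theta$, then $\val\theta$ is independent of
    $v$.
  \item If $t$ is free for $v$ in $\theta$, then
    $\val{\theta(t/v)}=S^v_t\val\theta$.
  \item If $T\vdash\theta$, then $\val\theta=1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Parts (1)--(3) are proved by induction on $\theta$. For a new atomic
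  formula, (2) holds because the elements independent of $v$ form a complete
  subalgebra, and (3) holds because $S^v_t$ preserves all joins and meets.
  The quantifier step of (2) follows from \eqref{eq:quant}. For that of (3),
  let $\theta$ be $\exists w\,\theta'$. If $v$ is not free in $\theta$, both
  sides equal $\val\theta$ by (2). Otherwise $w$ differs from $v$ and does
  not occur in $t$, and \eqref{eq:subst} applies.

  (4) We use induction on derivations in a Hilbert calculus. The axioms of
  $T$ and the equality axioms for the old symbols have value $1$ by (1). The
  equality axiom for a new symbol $P$ requires
  $[v=w]\wedge P(v)\leq P(w)$, which follows from the inequalities
  $[v=w]\wedge[\psi(v)]\leq[\psi(w)]$. Tautologies and modus ponens are
  sound in any Boolean algebra. The axiom
  $\theta(t/v)\to\exists v\,\theta$ has value $1$ by (3), since
  $S^v_tu\leq S^v_t\exists_vu=\exists_vu$. The rule which infers
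  $\exists v\,\theta\to\theta'$ from $\theta\to\theta'$, where $v$ is not
  free in $\theta'$, is sound by (2).
\end{proof}

We now specialise to theories of lattices.

\begin{definition}\label{def:cuts}
  An \emph{$\Omega$-theory} is a theory $T$ in a countable language which
  proves that a distinguished sort, with operations named by $\Omega$, is a
  monotone lattice expansion. It may have further sorts and symbols. We
  write $\A_M$ for this expansion in a model $M$, and $\mathcal{V}_T$ for
  the variety generated by all $\A_M$. Equivalently, $\mathcal{V}_T$ is
  defined by the $\Omega$-equations that $T$ proves.
\end{definition}

Fix an $\Omega$-theory $T$. Add to its language an arbitrary set of
constants of the distinguished sort, with no new axioms, and form $\B_T$ in
this language. Let $\F$ be the algebra of variable-free $\Omega$-terms in
the new constants, modulo provable equality. The constants in a derivation
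can be replaced by variables, so $\F$ is the free algebra of $\mathcal{V}_T$
on the constants. With each $u\in\F^\sigma$ we associate two external
predicates
\[ L_u(t)=\bigvee_{x\leq u}\ \bigwedge_{a\in F_x}[t\leq a],\qquad
   U_u(t)=\bigvee_{y\geq u}\ \bigwedge_{b\in I_y}[b\leq t], \]
where $x$ ranges over the closed and $y$ over the open elements of
$\F^\sigma$. We write $L^1=U^\partial=L$ and $L^\partial=U^1=U$.

The next lemma is the main step. It says that $(L_u,U_u)$ is a MacNeille
cut, and that the operations of $\F^\sigma$ act on these cuts as they would
in a MacNeille completion.

\begin{lemma}\label{lem:cuts}
  Let $f$ be a symbol of $\Omega$ of order type $\varepsilon$, or the
  identity map with $\varepsilon=(1)$. Let $u=(u_1,\dotsc,u_n)$ be a tuple
  in $\F^\sigma$, and let $w$ and $\bar v=(v_1,\dotsc,v_n)$ be distinct
  variables of the distinguished sort. Then
  \begin{align}
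    U_{f^\sigma(u)}(w)&=\forall_{v_1}\dotsb\forall_{v_n}\Big(
      \bigwedge_i L^{\varepsilon_i}_{u_i}(v_i)\to[f(\bar v)\leq w]\Big),
      \label{eq:lower}\\
    L_{f^\pi(u)}(w)&=\forall_{v_1}\dotsb\forall_{v_n}\Big(
      \bigwedge_i U^{\varepsilon_i}_{u_i}(v_i)\to[w\leq f(\bar v)]\Big).
      \label{eq:upper}
  \end{align}
\end{lemma}
\begin{proof}
  By order duality it is enough to prove \eqref{eq:lower}. Call its
  right-hand side $R$. For a closed tuple $x$ in $(\F^\sigma)^\varepsilon$
  put
  \[ D_x=\bigwedge_{a\in F_x}[\bar v\leq^\varepsilon a], \]
  a co-directed meet of elements of $\B_T$. By distributivity,
  $\bigwedge_iL^{\varepsilon_i}_{u_i}(v_i)$ is the join of the $D_x$ with
  $x\leq^\varepsilon u$. So if $k$ is independent of $\bar v$, then
  \begin{equation}\label{eq:test}
    k\leq R\iff k\wedge D_x\leq[f(\bar v)\leq w]
    \text{ for all closed }x\leq^\varepsilon u.
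  \end{equation}

  Let $y\geq f^\sigma(u)$ be open and put
  $k=\bigwedge_{b\in I_y}[b\leq w]$. This element is independent of
  $\bar v$. Given a closed $x\leq^\varepsilon u$, \eqref{eq:sigma} provides
  $a\in F_x$ with $f(a)\in I_y$. Since $T$ proves that $f$ is monotone,
  \[ k\wedge D_x\leq[f(a)\leq w]\wedge[\bar v\leq^\varepsilon a]
     \leq[f(\bar v)\leq w]. \]
  Hence $k\leq R$. Taking the join over $y$ gives
  $U_{f^\sigma(u)}(w)\leq R$.

  For the converse, let $k\leq R$ be closed and independent of $\bar v$.
  Since $R$ is a join of such elements, it suffices to show that
  $k\leq U_{f^\sigma(u)}(w)$. The set $\{b\in\F\mid k\leq[b\leq w]\}$ is an
  ideal of $\F$, so it is $I_y$ for an open $y$. Let $x\leq^\varepsilon u$
  be closed. By \eqref{eq:test} and compactness in $\B_T^\sigma$, there is
  $a\in F_x$ such that
  \[ k\wedge[\bar v\leq^\varepsilon a]\leq[f(\bar v)\leq w]. \]
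  Apply $S^{v_1}_{a_1}\dotsb S^{v_n}_{a_n}$ to both sides. This fixes $k$
  and sends $[\bar v\leq^\varepsilon a]$ to $1$, so $k\leq[f(a)\leq w]$.
  Thus $f(a)\in I_y$ and $f^\sigma(x)\leq y$. As $x$ was arbitrary,
  $f^\sigma(u)\leq y$, and therefore
  \[ k\leq\bigwedge_{b\in I_y}[b\leq w]\leq U_{f^\sigma(u)}(w). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:faithful}
  If $u,u'\in\F^\sigma$ and $L_u(v)\leq L_{u'}(v)$ for a variable $v$, then
  $u\leq u'$.
\end{lemma}
\begin{proof}
  Let $x\leq u$ be closed, let $y\geq u'$ be open, and let $w$ be another
  variable. By Lemma~\ref{lem:cuts} for the identity map,
  \[ \bigwedge_{a\in F_x}[v\leq a]\wedge\bigwedge_{b\in I_y}[b\leq w]
     \leq L_{u'}(v)\wedge U_{u'}(w)\leq[v\leq w]. \]
  By compactness there are $a\in F_x$ and $b\in I_y$ such that $T$ proves
  that $v\leq a$ and $b\leq w$ imply $v\leq w$. Substituting $a$ for $v$ and
  $b$ for $w$ gives $a\leq b$ in $\F$. So $x\leq y$, and $u\leq u'$ by
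  density.
\end{proof}

\begin{theorem}\label{thm:transfer}
  Let $T$ be an $\Omega$-theory and let $s,t$ be $\Omega$-terms. If
  $\overline{\A_M}\models s\preccurlyeq t$ for every countable model $M$ of
  $T$, then $\A^\sigma\models s\preccurlyeq t$ for every
  $\A\in\mathcal{V}_T$.
\end{theorem}
\begin{proof}
  Take one new constant for each element of $\A$. Then $\A$ is a homomorphic
  image of $\F$, so by Proposition~\ref{prop:homs} it suffices to show that
  $\F^\sigma\models s\preccurlyeq t$.

  Introduce unary symbols $L_r,U_r$ for each subterm $r$ of $s$ or $t$. Let
  $\Theta$ be the conjunction of the universal closures of the following
  formulas. For every subterm $r$ we take
  \[ U_r(w)\leftrightarrow\forall v\,(L_r(v)\to v\leq w),\qquad
     L_r(w)\leftrightarrow\forall v\,(U_r(v)\to w\leq v). \]
  For a subterm $r=f(r_1,\dotsc,r_n)$ we also take the first or the second
  of
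  \begin{align*}
    U_r(w)&\leftrightarrow\forall\bar v\,\Big(
      \bigwedge_iL^{\varepsilon_i}_{r_i}(v_i)\to f(\bar v)\leq w\Big),\\
    L_r(w)&\leftrightarrow\forall\bar v\,\Big(
      \bigwedge_iU^{\varepsilon_i}_{r_i}(v_i)\to w\leq f(\bar v)\Big),
  \end{align*}
  according as $f$ is lower or upper.

  Consider a countable model $M$ of $T$ and $\Theta$. By the first group of
  formulas, there is for each $r$ an element $m_r$ of $\overline{\A_M}$ such
  that $L_r$ and $U_r$ consist of the members of $\A_M$ below and above
  $m_r$. The second group says that $m_r=f(m_{r_1},\dotsc,m_{r_n})$ in
  $\overline{\A_M}$. By hypothesis, then, $m_s\leq m_t$. The completeness
  theorem gives
  \begin{equation}\label{eq:derivable}
    T\vdash\Theta\to\forall v\,(L_s(v)\to L_t(v)).
  \end{equation}

  Now assign elements of $\F^\sigma$ to the variables of $s$ and $t$, and
  let $u_r$ be the resulting value of the subterm $r$. Interpret $L_r$ and
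  $U_r$ by the external predicates $L_{u_r}$ and $U_{u_r}$. By
  Lemma~\ref{lem:cuts} we have $\val\Theta=1$. By \eqref{eq:derivable} and
  Lemma~\ref{lem:sound} it follows that $L_{u_s}(v)\leq L_{u_t}(v)$, and so
  $u_s\leq u_t$ by Lemma~\ref{lem:faithful}.
\end{proof}

With choice, the two parts of the following corollary are due to Gehrke,
Harding and Venema \cite{GHV2006} and to Gehrke and Harding \cite{GH2001}.

\begin{corollary}\label{cor:macneille}
  A variety of monotone lattice expansions is canonical if it is closed
  under MacNeille completion, and also if it is generated by a finite
  algebra.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{thm:transfer} to the equational theory of the variety
  in the first case, and to the complete first-order theory of the finite
  algebra in the second.
\end{proof}

We turn to relational semantics, in the generality of
\cite{Goldblatt2020}. A \emph{polarity} is a relation
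${\perp}\subseteq X\times Y$. It induces a Galois connection
$(\cdot)^\perp$ between the powersets of $X$ and $Y$. The sets
$Z\subseteq X$ with $Z^{\perp\perp}=Z$ are called \emph{stable}, and they
form a complete lattice.

\begin{definition}\label{def:semantics}
  A \emph{first-order semantics} for $\Omega$ consists of the following
  data.
  \begin{itemize}
  \item A class $\mathcal{K}$ of structures, defined by a set of sentences
    in a countable language that has symbols for a polarity $(X,Y,\perp)$.
  \item For each $n$-ary $f\in\Omega$ other than the lattice operations, a
    formula with one free variable and $n$ additional unary relation
    symbols. In each $K\in\mathcal{K}$ this formula must define an operation
    on the lattice $K^+$ of stable sets. As a map
    $(K^+)^\varepsilon\to K^+$, the operation must preserve all joins in
    each coordinate if $f$ is lower, and all meets if $f$ is upper.
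  \end{itemize}
\end{definition}

Elementary classes of Kripke frames, with relations of any arity, are the
special case where $X=Y$ and $\perp$ is inequality. Every subset is then
stable, and $K^+$ is the complex algebra of $K$.

\begin{theorem}[Fine's theorem in ZF]\label{thm:fine}
  For every first-order semantics $\mathcal{K}$, the variety generated by
  $\{K^+\mid K\in\mathcal{K}\}$ is canonical. In particular, the complex
  algebras of an elementary class of Kripke frames generate a canonical
  variety.
\end{theorem}
\begin{proof}
  We pass to MacNeille completions as in
  \cite{Goldblatt2018,Goldblatt2020}. Consider the two-sorted structures
  $(K,\A,\in)$ where $K\in\mathcal{K}$ and $\A$ is a subalgebra of $K^+$
  containing $\{\xi\}^{\perp\perp}$ for every $\xi\in X$ and
  $\{\eta\}^\perp$ for every $\eta\in Y$. Up to isomorphism they are the
  models of an $\Omega$-theory $T$, because stability and all the operations
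  are first-order definable. Since $\A=K^+$ is allowed, $\mathcal{V}_T$ is
  the variety in the statement.

  In such a structure $\A$ is both join-dense and meet-dense in $K^+$. So
  the lattice $K^+$ is the MacNeille completion of $\A$, and
  $\A^\varepsilon$ is join-dense and meet-dense in $(K^+)^\varepsilon$. By
  the preservation conditions in Definition~\ref{def:semantics}, the
  operations of $K^+$ are those of $\overline\A$. Hence
  $\overline\A\in\mathcal{V}_T$, and Theorem~\ref{thm:transfer} applies to
  every inequality valid in $\mathcal{V}_T$.
\end{proof}

\begin{remark}\label{rem:absolute}
  Choice may be used in checking the hypotheses. Let a variety be defined by
  a set $\Sigma$ of inequalities. To apply Theorem~\ref{thm:transfer} we
  need a countable theory $T$ such that every equation provable from $T$
  follows from $\Sigma$, and such that \eqref{eq:derivable} holds for each
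  member of $\Sigma$. This is an arithmetical property of $T$ and $\Sigma$.
  It is therefore enough to find $T$ in the inner model $L[\Sigma]$, which
  satisfies choice. For instance, varieties of normal lattice expansions
  defined by inductive inequalities have a first-order semantics in ZFC
  \cite{CP2019}, so we recover their choice-free canonicity \cite{CP2020}.
  We also obtain in ZF the canonicity of the McKinsey--Lemmon logic and of
  the variety generated by the algebras $\Rel(U)$.
\end{remark}

\begin{remark}\label{rem:intuitionistic}
  Suppose that we take \eqref{eq:derivable} as the hypothesis of
  Theorem~\ref{thm:transfer} and define $\mathcal{V}_T$ by provable
  equations. Then the proof does not use excluded middle either. The theory
  $T$ is still classical, and $\B_T^\sigma$ is Boolean by the direct
  computation in Proposition~\ref{prop:boolean}. One step needs a word,
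  namely the freeness of $\F$ when equality of the new constants is
  undecidable. A derivation has finitely many occurrences of constants, and
  its correctness rests on finitely many equalities between them. These
  generate a decidable equivalence relation on the occurrences, and we
  replace each class by a variable.
\end{remark}

\section{An axiom whose canonicity is equivalent to choice}
\label{section:choice}

We first construct an equation for relation algebras, and then translate it
into modal logic. Let $\mathsf{S}$ be the finite theory, with binary
relation symbols $\in,p,q$, whose axioms are the translation of
\eqref{eq:proj}, extensionality, the existence of an empty set, and the
existence of $v\cup\{w\}$ for all $v,w$. In a model of $\mathsf{S}$ any
finitely many elements form a set. We use Kuratowski pairs
$\langle v,w\rangle$, and the usual first-order abbreviations `$g$ is a
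function', $v\in\dom g$ and $w\in\ran g$.

\begin{definition}\label{def:axiom}
  For a unary relation symbol $P$, consider the following formulas.
  \begin{itemize}
  \item $\mathrm{bd}(P)$ is $\exists z\,\forall v\,(P(v)\to v\in z)$.
  \item $\mathrm{sep}(P)$ says that for every function $g$ satisfying
    $\forall v\,(v\in\dom g\to P(v))$ we have
    \[ \exists z\,\forall w\,\big(w\in z\leftrightarrow
       (w\in\ran g\wedge P(w))\big). \]
  \item $\mathrm{ch}(P,g)$ says that $g$ is a function and that for every
    $v$,
    \[ P(v)\wedge\exists w\,(w\in v\wedge P(w))\to
       \exists w\,\big(\langle v,w\rangle\in g\wedge w\in v\wedge P(w)\big). \]
  \end{itemize}
  Let $\chi(P)$ be the sentence
  \[ \mathrm{bd}(P)\wedge\mathrm{sep}(P)\to\exists g\,\mathrm{ch}(P,g). \]
  Replace each $P(v)$ in it by $r(v,v)$, for a binary symbol $r$, and let
  $\tau(r)$ be the term given by Proposition~\ref{prop:translation}. Let
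  $\mathcal{W}$ be the variety of relation algebras with constants
  $\in,p,q$ defined by \eqref{eq:proj}, by the variable-free equations which
  translate the other axioms of $\mathsf{S}$, and by the equation
  $\tau(r)=1$ in the variable $r$.
\end{definition}

The variety $\mathcal{W}$ is finitely based. Let $\HF$ be the set of
hereditarily finite sets, with $p$ and $q$ the projections of Kuratowski
pairs, and let $\HH=(\Rel(\HF),\in,p,q)$. A subset of $\HF$ satisfying
$\mathrm{bd}$ is finite, so the choice function required by $\chi$ exists in
$\HF$. Hence $\HH\in\mathcal{W}$.

\begin{lemma}\label{lem:withchoice}
  If the Axiom of Choice holds, then $\mathcal{W}$ is canonical.
\end{lemma}
\begin{proof}
  We identify canonical extensions with powersets of sets of ultrafilters.
  Let $\A\in\mathcal{W}$. If $\mu$ is an ultrafilter of $\A$, then
  $\{a\mid 1\comp a\comp 1\notin\mu\}$ is the kernel of a homomorphism $h$
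  onto a simple algebra. This kernel is disjoint from $\mu$, so
  $h^\sigma(\{\mu\})=\bigwedge h[\mu]\neq0$. By Proposition~\ref{prop:homs},
  $\A^\sigma$ therefore embeds in the product of the canonical extensions of
  its simple quotients. So we may assume that $\A$ is simple, and by
  Proposition~\ref{prop:qra} that $\A\subseteq\Rel(U)$.

  Let $\kappa=(2^{|A|+\aleph_0})^+$ and let $M$ be a $\kappa$-saturated
  elementary extension of $(U,(a)_{a\in A})$. It is a model of $\mathsf{S}$.
  For $\alpha,\beta\in M$, the set
  $\tp(\alpha,\beta)=\{a\in A\mid M\models a(\alpha,\beta)\}$ is an
  ultrafilter. The map
  \[ Z\mapsto\{(\alpha,\beta)\mid\tp(\alpha,\beta)\in Z\} \]
  embeds $\A^\sigma$ in $\Rel(M)$ and sends each $a\in A$ to its
  interpretation in $M$. This is the usual argument for Monk's canonicity
  theorem \cite{HH2002}. Indeed, the map clearly preserves the Boolean
  operations and converse, and it is injective because every ultrafilter is
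  realised. It preserves composition because, by saturation,
  $\tp(\alpha,\beta)$ contains $a\comp b$ for all $a\in\mu$ and $b\in\nu$
  exactly when some $\gamma$ has $\tp(\alpha,\gamma)=\mu$ and
  $\tp(\gamma,\beta)=\nu$.

  Call $\tp(\alpha,\alpha)$ the \emph{type} of $\alpha$. Let $Z$ be a set of
  ultrafilters, and let $P$ be the set of elements of $M$ with type in $Z$.
  We have to show that $M\models\chi(P)$, and we may assume
  $\mathrm{sep}(P)$. There are two cases.

  Suppose first that each type in $Z$ has only finitely many realisations.
  Then $|P|<\kappa$. For every $\alpha\in P$ which has, in the sense of $M$,
  a member belonging to $P$, choose such a member $\beta_\alpha$. The
  conditions `$g$ is a function' and
  $\langle\alpha,\beta_\alpha\rangle\in g$ are finitely satisfiable in $M$.
  By saturation some $g$ satisfies them all, and then $\mathrm{ch}(P,g)$
  holds.

  Suppose next that some $\mu\in Z$ has infinitely many realisations. We
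  show that $P$ is definable. For each type $\nu$ realised in $M$, whether
  or not it is in $Z$, choose a realisation $\beta_\nu$. Consider the
  conditions
  \[ g\text{ is a function},\qquad
     \forall v\,(v\in\dom g\to a(v,v)),\qquad \beta_\nu\in\ran g, \]
  for all $a\in\mu$ and all realised $\nu$. Any finitely many of them are
  satisfied by a finite function that sends distinct realisations of $\mu$
  to the relevant $\beta_\nu$. So some $g\in M$ satisfies them all. Every
  member of $\dom g$ has type $\mu$ and hence belongs to $P$. By
  $\mathrm{sep}(P)$ there is $z\in M$ whose members are exactly the members
  of $\ran g$ that belong to $P$.

  Let $Z_1$ be the set of types of members of $z$, and let $Z_0$ be the set
  of types of the other members of $\ran g$. Both are sets of types realised
  in a definable subset of $M$, so by saturation they are closed in the
  Stone space of $\A$. Moreover $Z_1\subseteq Z$ and $Z_0\cap Z=\emptyset$.
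  Hence some $a\in A$ belongs to every ultrafilter in $Z_1$ and to none in
  $Z_0$. Every realised type lies in $Z_0\cup Z_1$, so
  \[ P=\{\alpha\in M\mid M\models a(\alpha,\alpha)\}. \]
  Since $\tau(a)=1$ in $\A$, the sentence $\chi$ holds in $U$ for the set
  defined by $a(v,v)$. It therefore holds in $M$ for $P$.
\end{proof}

For the converse we return to the model of Section~\ref{section:fine}.

\begin{lemma}\label{lem:multiple}
  Let $\mathcal{X}$ be a set of non-empty sets. There is an algebra $\A$ in
  the variety generated by $\HH$ with the following property: if
  $\A^\sigma\in\mathcal{W}$, then some function assigns to each
  $X\in\mathcal{X}$ a non-empty finite subset of $X$.
\end{lemma}
\begin{proof}
  Put $N=\mathcal{X}\cup\bigcup\mathcal{X}$, and take a constant $\dot\xi$
  for each $\xi\in N\cup\{N\}$. Let $T$ consist of the complete theory of
  $(\HF,\in,p,q)$ and all the sentences $\dot\xi\neq\dot\eta$,
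  $\dot\xi\in\dot\eta$ and $\dot\xi\notin\dot\eta$ that are true of $\xi$
  and $\eta$.

  This theory is consistent. Given distinct sets $\xi_1,\dotsc,\xi_n$,
  define by $\in$-recursion
  \[ \xi_i^*=\{\xi_j^*\mid\xi_j\in\xi_i\}\cup\{n+1+i\}\in\HF. \]
  Each $\xi_j^*$ has at most $n+1$ members, so it is not one of the von
  Neumann numbers $n+1+i$. Thus $\xi_i\mapsto\xi_i^*$ is injective, and it
  preserves and reflects membership. So every finite part of $T$ has a
  model.

  Fix distinct variables $v,w,z$. Let $\A$ be the Boolean subalgebra of
  $\B_T$ given by the formulas whose free variables are among $v,w$, with
  the operations
  \begin{equation}\label{eq:raops}
    a\comp b=\exists_z(S^w_za\wedge S^v_zb),\qquad
    a\conv=S^z_wS^w_vS^v_za,
  \end{equation}
  and with the constants $[v=w]$, $[v\in w]$, $[p(v,w)]$ and $[q(v,w)]$.
  When elements of $\A$ are substituted in an equation of $\HH$, the
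  resulting formula is true in $\HF$ however its constants are interpreted,
  and so it is provable in $T$. Hence $\A$ lies in the variety generated by
  $\HH$.

  Assume that $\A^\sigma\in\mathcal{W}$, and consider the external predicate
  \[ P(t)=\bigvee_{\xi\in N}[t=\dot\xi]. \]
  We first show that $\val{\chi(P)}=1$. Let $j\colon\A\to\B_T$ be the
  inclusion. Then $j^\sigma$ is a complete Boolean homomorphism, and by
  Proposition~\ref{prop:operators} it turns composition and converse in
  $\A^\sigma$ into the operations on $\B_T^\sigma$ given by
  \eqref{eq:raops}. Let $u$ be the join in $\A^\sigma$ of the elements
  $[v=\dot\xi]$ for $\xi\in N$, so that $j^\sigma(u)=P(v)$. For a term
  $\tau'(r)$, let $\tau'_P(v,w)$ be its first-order translation with each
  $r(t,t')$ replaced by $P(t)$. Induction on $\tau'$, using
  Lemma~\ref{lem:sound}, gives $j^\sigma(\tau'(u))=\val{\tau'_P(v,w)}$.
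  Since $\tau(u)=1$, we get $\val{\tau_P(v,w)}=1$. By
  Proposition~\ref{prop:translation}, $T$ proves that
  $\forall v\forall w\,\tau_P(v,w)$ implies $\chi(P)$. So
  $\val{\chi(P)}=1$.

  Next we check the two hypotheses of $\chi(P)$. Since
  $P(v)\leq[v\in\dot N]$, we have $\val{\mathrm{bd}(P)}=1$. For
  $\mathrm{sep}(P)$, let $k$ be closed and independent of $v$, with
  \[ k\leq\val{g\text{ is a function}\wedge\forall v\,(v\in\dom g\to P(v))}. \]
  Then $k\wedge[v\in\dom g]\leq\bigvee_{\xi\in N}[v=\dot\xi]$. By
  compactness, finitely many $\xi_1,\dotsc,\xi_n$ suffice in this join.
  Since $k$ is independent of $v$, it follows that $k\leq[\psi]$, where
  $\psi$ says that $g$ is a function and that every member of $\dom g$ is
  one of $\dot\xi_1,\dotsc,\dot\xi_n$. Such a function has at most $n$
  values. So $\mathsf{S}$ proves, with no assumption on $P$, that $\psi$
  implies the conclusion of $\mathrm{sep}(P)$. By Lemma~\ref{lem:sound}, $k$
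  lies below the value of that conclusion. The value of the hypothesis is a
  join of such elements $k$, so $\val{\mathrm{sep}(P)}=1$.

  It follows that $\exists_g\val{\mathrm{ch}(P,g)}=1$. Since $T$ is
  consistent, $\val{\mathrm{ch}(P,g)}\neq0$, and we fix one non-zero closed
  element $k\leq\val{\mathrm{ch}(P,g)}$. Let $X\in\mathcal{X}$. Both
  $P(\dot X)$ and $\exists w\,(w\in\dot X\wedge P(w))$ have value $1$, the
  latter because $X$ is non-empty. As $\exists_w$ preserves joins,
  \begin{equation}\label{eq:choice}
    k\leq\val{\exists w\,(\langle\dot X,w\rangle\in g\wedge w\in\dot X
      \wedge P(w))}
    =\bigvee_{\xi\in X}[\langle\dot X,\dot\xi\rangle\in g].
  \end{equation}
  Define
  \[ c(X)=\{\xi\in X\mid k\wedge[\langle\dot X,\dot\xi\rangle\in g]\neq0\}. \]
  This set is non-empty because $k\neq0$. By compactness, $k$ lies below the
  part of the join in \eqref{eq:choice} indexed by some finite
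  $X_0\subseteq X$. The elements
  $k\wedge[\langle\dot X,\dot\xi\rangle\in g]$ for $\xi\in X$ are pairwise
  disjoint, since $k\leq[g\text{ is a function}]$ and the constants are
  provably distinct. Hence $c(X)\subseteq X_0$, and $c$ is the required
  function.
\end{proof}

It remains to reduce the signature to one unary modality. The coding is in
the style of Thomason \cite{Thomason1974}.

\begin{definition}\label{def:coding}
  Define variable-free modal terms by
  \[ d_0=\Box0,\qquad d_{i+1}=\Diamond d_i\wedge\Box d_i,\qquad
     m_i=\Diamond d_i\wedge\neg\Box d_i. \]
  For a modal algebra $\B$, let $\rho(\B)$ be the Boolean algebra of
  elements below $m_0$, with the operations
  \[ a\conv=m_0\wedge\Diamond a,\qquad
     a\comp b=m_0\wedge\Diamond\big(m_1\wedge\Diamond(m_2\wedge\Diamond a)
     \wedge\Diamond(m_3\wedge\Diamond b)\big), \]
  and with $m_0\wedge m_4,\dotsc,m_0\wedge m_7$ as the constants
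  $1',\in,p,q$. Rewrite the finitely many axioms of $\mathcal{W}$ by these
  definitions, relativising the Boolean operations and the variables to
  $m_0$. Let $\varphi$ be the conjunction of the corresponding
  biconditionals. Thus $\varphi$ is a formula of basic modal logic, and
  $\B\models\varphi$ if and only if $\rho(\B)\in\mathcal{W}$.
\end{definition}

\begin{lemma}\label{lem:coding}
  \mbox{}
  \begin{enumerate}
  \item $\rho(\B^\sigma)\cong\rho(\B)^\sigma$ for every modal algebra $\B$.
  \item There is a Kripke frame $K$ with $\rho(K^+)=\HH$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The interval below $m_0$ in $\B^\sigma$ is a dense and compact
  completion of the interval below $m_0$ in $\B$, and its inclusion in
  $\B^\sigma$ is the $\sigma$-extension of the inclusion in $\B$. The
  definitions of converse and composition are equations between terms in
  normal operators, this inclusion among them. They persist by
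  Proposition~\ref{prop:operators}.

  (2) The points of $K$ are the pairs in $K_0=\HF^2$, the members
  $(\alpha,\beta,\gamma)_i$ of three disjoint copies $K_1,K_2,K_3$ of
  $\HF^3$, and eight further points $n_0,\dotsc,n_7$. Let $K_4,\dotsc,K_7$
  be the subsets $1',\in,p,q$ of $K_0$. The edges are
  \begin{gather*}
    (\alpha,\beta)\to(\beta,\alpha),\qquad
    (\alpha,\gamma)\to(\alpha,\beta,\gamma)_1,\qquad n_{i+1}\to n_i,\\
    (\alpha,\beta,\gamma)_1\to(\alpha,\beta,\gamma)_2\to(\alpha,\beta),\qquad
    (\alpha,\beta,\gamma)_1\to(\alpha,\beta,\gamma)_3\to(\beta,\gamma),
  \end{gather*}
  together with an edge from every point of $K_i$ to $n_i$. Every point
  outside $\{n_0,\dotsc,n_7\}$ has a successor outside this set, whereas
  $d_i$ implies $\Box^{i+1}0$. So $d_i$ holds exactly at $n_i$, and $m_i$
  holds exactly on $K_i$. The operations of Definition~\ref{def:coding} are
  then converse and composition of relations on $\HF$.
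\end{proof}

\begin{theorem}\label{thm:choice}
  The following are equivalent over ZF.
  \begin{enumerate}
  \item The Axiom of Choice.
  \item The variety $\mathcal{W}$ is canonical.
  \item The modal formula $\varphi$ is canonical.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Lemma~\ref{lem:withchoice} shows that (1) implies (2), and
  Lemma~\ref{lem:coding}.1 shows that (2) implies (3).

  Assume (3). Let $\mathcal{X}$ be a set of non-empty sets and let $\A$ be
  the algebra of Lemma~\ref{lem:multiple}. Take the frame $K$ of
  Lemma~\ref{lem:coding}, and let $\G$ be the free algebra on generators
  $r_a$, for $a\in A$, in the variety generated by $K^+$. Since
  $\HH\in\mathcal{W}$, the formula $\varphi$ is valid in $K^+$, hence in
  $\G$, and hence in $\G^\sigma$. So $\rho(\G)^\sigma\in\mathcal{W}$.

  Let $\A_0$ be the subalgebra of $\rho(\G)$ generated by the elements
  $m_0\wedge r_a$. Two terms which agree at these generators agree
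  identically in $\rho(K^+)=\HH$, and therefore in $\A$. So $\A$ is a
  homomorphic image of $\A_0$. By Proposition~\ref{prop:homs}, $\A^\sigma$
  is a homomorphic image of a subalgebra of $\rho(\G)^\sigma$, and thus
  belongs to $\mathcal{W}$. Lemma~\ref{lem:multiple} now provides a function
  selecting a non-empty finite subset of each member of $\mathcal{X}$. We
  have proved the Axiom of Multiple Choice, which implies the Axiom of
  Choice in ZF \cite[Theorem 9.1]{Jech1973}.
\end{proof}

\begin{remark}
  The dependence on choice is not caused by a lack of ultrafilters. In the
  model of Halpern and L\'evy \cite{HL1971} the Prime Filter Theorem holds
  and the Axiom of Choice fails. There every canonical extension of a modal
  algebra is the complex algebra of its ultrafilter frame, exactly as in
  \cite{JT1951}. Nevertheless some algebra validates $\varphi$ while its
  ultrafilter frame does not.
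\end{remark}

\section{Discussion}\label{section:discussion}

The theorem on operators appears narrow, since it excludes negation and
implication, and Gehrke and Vosmaer \cite{GV2011} stress that the strength
of canonical extensions lies with just such operations.
Theorem~\ref{thm:transfer} shows that the exclusion can be circumvented. We
apply the theorem on operators to the quantifiers and substitutions of the
language in which the semantics is described. The connectives of the logic
may then have any order type, and its axioms any shape. For constructive
canonicity this has a practical consequence: by
Remark~\ref{rem:absolute}, a classical completeness proof with respect to a
first-order semantics is all that one needs.

Goldblatt, Hodkinson and Venema \cite{GHV2004} showed that a canonical logic
need not have a first-order semantics, and Nedeljkovi\'c
\cite{Nedeljkovic2026} has recently shown that canonicity over countably
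many variables does not imply canonicity. Theorems~\ref{thm:fine}
and~\ref{thm:choice} add a difference of another kind. Canonicity that comes
from a first-order semantics never needs choice, while in general a single
axiom can need all of it.

Several questions are left open. The formula $\varphi$ was made for the
purpose, and we do not know whether a lattice identity, or an axiom for
Heyting algebras, can behave in the same way. Nor do we know whether the
canonicity of any equation is equivalent to the Prime Filter Theorem itself.
Finally, Lemma~\ref{lem:cuts} uses monotonicity, so our results do not cover
operations that neither preserve nor reverse the order in some coordinate.

\end{document}
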